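\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\title{Gorenstein projective modules over corners of rings of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{defns}[thm]{\bf Definitions}
\newtheorem{exmps}[thm]{\bf Examples}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\silp}{silp}
\DeclareMathOperator{\spli}{spli}
\def\proof{\noindent{\bf Proof.\ }}
\newcommand{\cqfd}{\hspace{1cm}\rule{2mm}{2mm}\medbreak\par}

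\begin{document}
\maketitle

\noindent{\large\bf Abstract.} We prove that Gorenstein projective modules are Gorenstein flat over every ring of the form $e\Gamma e$, where $e$ is an idempotent in a ring $\Gamma$ of finite left global dimension. This covers all semiprimary rings, all nilpotent extensions of rings of finite global dimension, and all rings of finite pure global dimension. No coherence condition is imposed, and no bound on the size of the ring or of the modules. Over these rings every module has a special Gorenstein projective precover, and in the commutative case the Gedrich--Gruenberg invariants $\silp$ and $\spli$ agree. The proof uses club guessing and is carried out in ZFC.

\section{Introduction}

Rings are associative with identity unless the contrary is said, and modules are left modules. Global dimension means left global dimension. For a module $T$, we write $\Sum T$ for the class of direct sums of copies of $T$. For a chain complex $P$ and a module $N$, we put $H^j(P,N)=H^j(\Hom(P,N))$.\bigskip

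The modules of G-dimension zero of Auslander and Bridger \cite{AB} have two extensions to modules that are not finitely generated, due to Enochs, Jenda, and Torrecillas \cite{EJ,EJT}. One imitates projectivity and the other flatness. We recall them together with two later variants.

\begin{defns}[\cite{BM,Holm,SS}]\mbox{}
\begin{enumerate}
\item A module is Gorenstein projective if it is a module of cycles of an exact complex $P$ of projective modules such that $\Hom(P,Q)$ is exact for all projective $Q$.
\item A module is Gorenstein flat if it is a module of cycles of an exact complex $F$ of flat modules such that $I\otimes F$ is exact for all injective right modules $I$. If the terms of $F$ can be taken projective, the module is projectively coresolved Gorenstein flat (PGF for short).
\item The word ``strongly'' is added when the complex can be chosen with a single repeated term and a single repeated differential.
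\end{enumerate}
\end{defns}

Since projective modules are flat, one would like Gorenstein projective modules to be Gorenstein flat. Holm proved this for right coherent rings of finite finitistic projective dimension \cite[Proposition 3.4]{Holm}. Bennis and Mahdou showed that Gorenstein projective modules are the summands of the strongly Gorenstein projective ones, and that a finitely generated strongly Gorenstein projective module is strongly Gorenstein flat \cite[Theorem 2.7 and Proposition 3.9]{BM}. They left open the comparison of finitely presented Gorenstein projective and Gorenstein flat modules over non-coherent rings. \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} proved that the PGF modules always have a good approximation theory. It is therefore important to know when they exhaust the Gorenstein projective modules.

They do not always. C.~Zhang \cite{Z} found a Gorenstein projective module that is not Gorenstein flat over a commutative coherent ring, and X.~Zhang and Dai \cite{ZD} found one over a Noetherian ring. On the positive side, Gorenstein projective modules are PGF over Noether algebras \cite{HLZ} and over Noetherian PI rings \cite[Theorem C]{ZD}. Over any ring, a Gorenstein projective module is PGF if it has a projective resolution whose terms need fewer than $\aleph_\omega$ generators \cite[Theorem B]{ZD}. Each of these positive results rests on a finiteness condition on ideals or on a cardinal bound.\bigskip

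We show that a purely homological hypothesis is enough.

\begin{defn}
A ring $R$ is a regular corner if $R\cong e\Gamma e$ for an idempotent $e$ in a ring $\Gamma$ of finite global dimension.
\end{defn}

Such rings can be very singular. The class contains every ring $R$ with a nilpotent ideal $J$ such that $R/J$ has finite global dimension, and so every semiprimary ring. It contains every ring of finite pure global dimension, and it is closed under trivial extensions by arbitrary bimodules (Proposition \ref{corners}). Our main result is the following (see Theorem \ref{main} and Corollary \ref{conseq}).\bigskip

\noindent\textbf{Theorem.} \textit{Over a regular corner, the Gorenstein projective modules are exactly the PGF modules. In particular they are Gorenstein flat, and every module has a special Gorenstein projective precover.}\bigskip

It follows from a statement about arbitrary complexes and arbitrary coefficients (Theorem \ref{ExtTor}).\bigskip

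\noindent\textbf{Theorem.} \textit{Let $P$ be a complex of projective modules over a regular corner, and let $T$ be a module. If $H^j(P,N)=0$ for all $j\geq i$ and all $N\in\Sum T$, then $H_i(\Hom_\Z(T,G)\otimes P)=0$ for every divisible group $G$.}\bigskip

This applies also to the invariants of Gedrich and Gruenberg \cite{GG}. Here $\silp R$ is the supremum of the injective dimensions of projective modules, and $\spli R$ is the supremum of the projective dimensions of injective modules. The two can differ \cite{CD}. They agree for commutative rings whose ideals are countably generated \cite{DE,Em}. We obtain (Corollary \ref{silp}):\bigskip

\noindent\textbf{Corollary.} \textit{If a regular corner $R$ is isomorphic to its opposite ring, then $\silp R=\spli R$.}\bigskip

We do not settle this equality for arbitrary commutative rings. Nor do we claim that the rings treated in \cite{Holm,HLZ,ZD} are all regular corners.

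The new step is a reflection principle (Proposition \ref{reflect}), which brings a complex of any size down below $\aleph_\omega$. There we finish with a cocycle constructed by Zhang and Dai. Section 2 contains the combinatorics behind the reflection principle, and Section 3 the homological algebra. Section 4 gives the applications and some examples.

\section{Systems of simplicial chains}

In this section we show that certain coherent systems of chains of bounded dimension cannot exist. The argument lowers the dimension by passing to a link at an ordinal of large cofinality. This idea comes from Mitchell's theorem on the cohomological dimension of $\omega_n$ \cite{Mi}; see \cite{Be} for its simplicial form. Our systems are coherent only outside small exceptional sets, and club guessing is used to avoid these.

We fix a ring, an integer $i$, and an infinite cardinal $\mu$.\bigskip

For a set $W$, let $C(W)$ be the oriented chain complex of the full simplex on $W$. Thus $C_p(W)=\bigwedge^{p+1}\Z^{(W)}$ for $p\geq0$, with boundary $\partial$ and augmentation $\varepsilon:C_0(W)\to\Z$. It is functorial in $W$, and the augmented complex is contractible when $W\neq\emptyset$. For $\ell\geq-1$ and a module $N$, let $C^\ell(W,N)$ be the part of $C(W)\otimes_\Z N$ in degrees $\leq\ell$. In particular $C^{-1}(W,N)=0$.

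Let $(P,d)$ be a complex of free modules. Put
$$V^j(P,N)=\begin{cases}0& j<i,\\ \Hom(P_i,N)/\{hd\mid h:P_{i-1}\to N\}&j=i,\\ \Hom(P_j,N)&j>i.\end{cases}$$
For a bounded chain complex $(B,\partial)$, let $V(P,B)$ be the cochain complex with $V^j(P,B_p)$ in degree $j-p$, and with differential $D\varphi=\partial\varphi+(-1)^p\varphi d$ on this summand. A module is regarded as a complex in degree $0$. We use the following facts without comment.
\begin{itemize}
\item If $H^j(P,B_p)=0$ for all $j\geq i$ and all $p$, then $V(P,B)$ is exact.
\item The functor $V(P,-)$ preserves degreewise split exact sequences. So $V(P,C^\ell(W',N))$ is a subcomplex of $V(P,C^\ell(W,N))$ when $W'\subseteq W$. Its elements are said to be \emph{supported on} $W'$.
\item Suppose that $P$ has rank at most $\mu$. Then every element of $V(P,C^\ell(W,N))$ is supported on a set of size at most $\mu$. Likewise, an element of $V(P,\bigoplus_\beta B_\beta)$ has at most $\mu$ nonzero components.
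\end{itemize}

Let $\Lambda$ be a regular cardinal. A \emph{family} on $\Lambda$ is a function $f$ from a subset of $\Lambda$ to a bounded subset of $\Lambda$ such that the intervals $[\beta,f(\beta))$ are nonempty and pairwise disjoint. A \emph{string} is a sequence $t=(f_0,\dots,f_p)$ of families, with $p\geq0$. We put
$$\dom t=\bigcap_k\dom f_k,\qquad t(\beta)=\min_kf_k(\beta).$$
Let $bt$ be the formal alternating sum of the strings obtained by omitting one entry of $t$, with $bt=0$ if $p=0$. Functions of strings are extended linearly to formal sums.

\begin{defn}
Let $\F$ be a set of families on $\Lambda$. An $\ell$-system for $P$ on $\F$ consists of the following data:
\begin{itemize}
\item modules $N_\beta$ for $\beta<\Lambda$;
\item for each string $t$ in $\F$, a set $E(t)\subseteq\Lambda$ of size at most $\mu$, containing $E(t')$ for every subsequence $t'$ of $t$;
\item for each string $t=(f_0,\dots,f_p)$ in $\F$ and each $\beta\in\dom t\setminus E(t)$, an element $\varphi_\beta(t)$ of degree $i-p$ in $V(P,C^\ell(\Lambda,N_\beta))$.
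\end{itemize}
These must satisfy:
\begin{enumerate}
\item[\rm(S1)] $\varphi_\beta(t)$ is supported on $[t(\beta),\Lambda)$;
\item[\rm(S2)] $D\varphi_\beta(t)=\varphi_\beta(bt)$;
\item[\rm(S3)] $\varepsilon\varphi_\beta(f)\neq0$ in $V^i(P,N_\beta)$ for $f\in\F$ and $\beta\in\dom f\setminus E(f)$.
\end{enumerate}
\end{defn}

We need two theorems of Shelah, both provable in ZFC. Increasing means strictly increasing.

\begin{lem}\label{shelah}
Let $\kappa$ be regular and uncountable, and let $\Lambda=\kappa^{+3}$.
\begin{enumerate}
\item For the ordinals $\delta<\Lambda$ of cofinality $\kappa^+$ one can choose clubs $C_\delta\subseteq\delta$ of order type $\kappa^+$ such that every club of $\Lambda$ contains some $C_\delta$.
\item There are sets $S_\alpha$ $(\alpha<\Lambda)$, each consisting of fewer than $\Lambda$ increasing sequences in $\alpha$ of length $<\kappa$, with the following property. Whenever $\eta'<\eta<\Lambda$ and $\cf\eta=\kappa$, some increasing cofinal map $a:\kappa\to[\eta',\eta)$ has all its proper initial segments in $\bigcup_{\alpha<\eta}S_\alpha$.
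\end{enumerate}
\end{lem}

\proof 1. This is the club guessing theorem \cite[Theorem 2.17]{AM}.\\[0.2cm]
2. This is a form of approachability \cite{Sh}, and we recall the argument. Put $\rho=\kappa^{++}$. Write each $\alpha<\Lambda$ as the union of a continuous chain $(D^\alpha_j)_{j<\rho}$ of sets of size $<\rho$. For each $\tau<\rho$ of cofinality $\kappa$, fix an increasing cofinal map $u_\tau:\kappa\to\tau$. Let $S_\alpha$ consist of the sequences
$$\xi\longmapsto\mbox{the $u_\tau(\gamma_0+\xi)$-th element of }D^\alpha_j\qquad(\xi<\gamma),$$
for all $j,\tau<\rho$ and $\gamma_0,\gamma<\kappa$ for which this makes sense. Then $|S_\alpha|\leq\rho$.

Let $\eta'<\eta$ be given. For $\alpha<\eta$, we have $D^\eta_j\cap\alpha=D^\alpha_j$ for all $j$ in some club $K_\alpha\subseteq\rho$. Choose $j_0$ with $D^\eta_{j_0}$ cofinal in $\eta$. Then choose $j_{n+1}>j_n$ lying in $K_\alpha$ for all $\alpha\in D^\eta_{j_n}$. For $j=\sup_nj_n$ we get $D^\eta_j\cap\alpha=D^\alpha_j$ for all $\alpha\in D^\eta_j$. Let $\tau$ be the order type of $D^\eta_j$, and let $a(\xi)$ be its $u_\tau(\gamma_0+\xi)$-th element, where $\gamma_0$ is so large that $a(0)\geq\eta'$. Then $a|_\gamma\in S_{a(\gamma)}$ for every $\gamma<\kappa$.\cqfd

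\begin{prop}\label{nosystem}
Let $\ell\geq-1$ and $\Lambda=\mu^{+(3\ell+5)}$. There is a set $\F$ of at most $\Lambda$ families on $\Lambda$ such that no complex $P$ of free modules of rank at most $\mu$ has an $\ell$-system on $\F$.
\end{prop}

\proof For $\ell=-1$, take the single family $f(\beta)=\beta+1$ with domain $\mu^+$. Some $\beta<\mu^+$ lies outside $E(f)$, and $\varphi_\beta(f)=0$ contradicts (S3).

Let $\ell\geq0$, put $\kappa=\mu^{+(3\ell+2)}$, and let $\F'$ be the set of families on $\kappa$ given by induction. We apply Lemma \ref{shelah} to $\Lambda=\kappa^{+3}$.\\[0.2cm]
\emph{Step 1. Definition of $\F$.} If $f\in\F'$ and $a$ is an increasing sequence in $\Lambda$ defined at all values of $f$, let $af$ be the family $a(\xi)\mapsto a(f(\xi))$. We put in $\F$ all the families $af$ with $f\in\F'$ and $a\in\bigcup_\alpha S_\alpha$.

Next consider a club $C_\delta$, with increasing enumeration $c$. For $\zeta<\kappa^+$, the ordinal $\eta_\zeta=c(\kappa\cdot(\zeta+1))$ has cofinality $\kappa$. The intervals $[c(\kappa\cdot\zeta),\eta_\zeta)$ are pairwise disjoint, and we call them the \emph{blocks} of $C_\delta$. Let $a_\zeta$ be a map from $\kappa$ to the $\zeta$-th block as in Lemma \ref{shelah}(2). For $f\in\F'$ and $\xi<\kappa$, define families
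$$\widehat f=\bigcup_{\zeta<\kappa^+}a_\zeta f,\qquad g_\xi:\ a_\zeta(\xi)\longmapsto\eta_\zeta\quad(\zeta<\kappa^+).$$
We put these in $\F$ too, for every $\delta$. Then $|\F|\leq\Lambda$. Each $a_\zeta f$ belongs to $\F$, because $f$ is bounded in $\kappa$.\\[0.2cm]
\emph{Step 2. Choice of a block.} Suppose that $(N,E,\varphi)$ is an $\ell$-system for $P$ on $\F$. Fix $\alpha<\Lambda$. There are fewer than $\Lambda$ elements $\varphi_\beta(at)$ with $a\in S_\alpha$ and $t$ a string in $\F'$. So they are all supported below some $\alpha^*<\Lambda$. The ordinals closed under $\alpha\mapsto\alpha^*$ form a club, and we fix $\delta$ such that $C_\delta$ is contained in it.

The sets $E(g_\xi,\widehat t\,)$, for $\xi<\kappa$ and $t$ a string in $\F'$, have a union of size at most $\kappa$. Choose a block of $C_\delta$ that misses this union, and write $a=a_\zeta$ and $\eta=\eta_\zeta$ for it. A string $at$ depends only on a proper initial segment of $a$, which lies in some $S_\alpha$ with $\alpha<\eta$. Since $\eta\in C_\delta$, we conclude that
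\begin{equation}\label{below}
\mbox{every $\varphi_\beta(at)$ is supported below $\eta$.}
\end{equation}
\emph{Step 3. The link at $\eta$.} Define $\pi:\Lambda\to\kappa\cup\{*\}$ by $\pi(v)=*$ for $v\geq\eta$, and $\pi(v)=\min\{\xi\mid v\leq a(\xi)\}$ for $v<\eta$. For $x\in C(\Lambda)$ there is a unique expression
$$\pi(x)=x'+*\wedge\lk(x)+\varepsilon_*(x)\,*,\qquad x',\ \lk(x)\in C(\kappa),\quad\varepsilon_*(x)\in\Z.$$
The map $\lk$ lowers dimension by one and satisfies $\lk\partial=-\partial\lk$. On $C_1(\Lambda)$ we have $\varepsilon_*\partial=-\varepsilon\lk$. So we get maps $\lk:V(P,C^\ell(\Lambda,N))\to V(P,C^{\ell-1}(\kappa,N))$ of degree one with
\begin{equation}\label{link}
D\lk=-\lk D,\qquad\varepsilon\lk\psi=-\varepsilon_*D\psi\quad\mbox{for $\psi$ of degree }i-1.
\end{equation}
The second formula uses $V^{i-1}=0$. Both $\lk$ and $\varepsilon_*$ vanish on elements supported below $\eta$. On elements supported on $[\eta,\Lambda)$, we have $\lk=0$ and $\varepsilon_*=\varepsilon$.\\[0.2cm]
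\emph{Step 4. An $(\ell-1)$-system on $\F'$.} Let $t=(f_0,\dots,f_p)$ be a string in $\F'$. Put $N'_\xi=N_{a(\xi)}$ and $E'(t)=a^{-1}E(at,\widehat t\,)$, where the comma denotes concatenation. These sets have size at most $\mu$ and increase with $t$. For $\xi\in\dom t\setminus E'(t)$, put $\beta=a(\xi)$ and
$$h(t)=(g_\xi,\widehat t\,)-\sum_{k=0}^p(-1)^k(af_0,\dots,af_k,\widehat f_k,\dots,\widehat f_p),\qquad\varphi'_\xi(t)=\lk\varphi_\beta(h(t)).$$
The ordinal $\beta$ lies in the domain of every string occurring in $h(t)$. It is not exceptional for the first by the choice of the block, and not for the others by the definition of $E'(t)$. So $\varphi'_\xi(t)$ is defined, and it has degree $i-p$. All these strings take a value $\geq a(t(\xi))$ at $\beta$, and (S1) for $\varphi'$ follows.

The usual cone and prism identities give
$$bh(t)+h(bt)=at\quad(p\geq1),\qquad bh(f)=af-g_\xi.$$
Now $\varphi_\beta(g_\xi)$ is supported on $[\eta,\Lambda)$. Together with (\ref{below}) and (\ref{link}), this yields $D\varphi'_\xi(t)=\varphi'_\xi(bt)$ for all $p\geq0$, and
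$$\varepsilon\varphi'_\xi(f)=-\varepsilon_*\bigl(\varphi_\beta(af)-\varphi_\beta(g_\xi)\bigr)=\varepsilon\varphi_\beta(g_\xi)\neq0.$$
Thus $(N',E',\varphi')$ is an $(\ell-1)$-system on $\F'$, contrary to the choice of $\F'$.\cqfd

\section{Complexes of finite height}

In this section we apply Proposition \ref{nosystem} to the following class of complexes.

\begin{defn}
Let $P$ be a complex of free modules with chosen bases $X_j$ of the $P_j$, and let $X$ be their disjoint union. Write $y\prec x$ if $y$ occurs in $dx$. We say that $P$ has height at most $\ell$ if there is no chain $x_0\prec x_1\prec\cdots\prec x_{\ell+1}$.
\end{defn}

Let $\preceq$ be the order generated by $\prec$. A subset $Q\subseteq X$ is \emph{closed} if $y\prec x\in Q$ implies $y\in Q$. It then spans a subcomplex $P_Q$. When the height is finite, every finite subset of $X$ lies in a finite closed set.

\begin{lem}\label{CE}
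Over a ring of finite global dimension, every complex $P$ of projective modules is homotopy equivalent to a complex of finite height.
\end{lem}

\proof Choose $n\geq1$ bounding the global dimension. By Eilenberg's swindle, each module $M$ has a free resolution $F(M)$ of length at most $n$. Let $B_j$ and $H_j$ be the boundaries and the homology of $P$. Form a Cartan--Eilenberg resolution with terms
$$E_{a,j}=F_a(B_j)\oplus F_a(H_j)\oplus F_a(B_{j-1}),\qquad0\leq a\leq n.$$
The horizontal differential kills the first two summands and maps the third onto the first summand of $E_{a,j-1}$. A chain in the total complex $E$ therefore has at most $n$ vertical steps, and no two consecutive horizontal steps. So $E$ has height at most $2n+1$. The cone of $E\to P$ is an exact complex of projective modules. It is contractible because the global dimension is finite.\cqfd

For the rest of the section, $P$ has height at most $\ell$. Finite height enters the proofs through the next lemma, which spreads a cocycle over simplices of bounded dimension.

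\begin{lem}\label{lift}
Let $z:P_{i+1}\to N$ be a cocycle that vanishes on the basis elements outside $W\subseteq X_{i+1}$. Put $W_x=\{y\in W\mid y\preceq x\}$. There are maps $\iota_p:P_{i+1+p}\to C_p(W)\otimes N$, for $p\geq0$, such that
$$\varepsilon\iota_0=z,\qquad\partial\iota_p=(-1)^p\iota_{p-1}d\quad(p\geq1),\qquad\iota_p(x)\in C_p(W_x)\otimes N$$
for all $x\in X_{i+1+p}$. Moreover $\iota_p=0$ for $p>\ell$, so $\iota$ is a cycle of degree $i+1$ in $V(P,C^\ell(W,N))$.
\end{lem}

\proof Put $\iota_0(x)=x\otimes z(x)$ for $x\in W$, and $\iota_0(x)=0$ otherwise. Let $p\geq1$ and $x\in X_{i+1+p}$. By induction, $\iota_{p-1}(dx)$ is a cycle of the augmented complex of $C(W_x)\otimes N$, and it is zero if $W_x=\emptyset$. So it is a boundary there, and we can choose $\iota_p(x)$. If $p>\ell$, then $W_x=\emptyset$.\cqfd

We now fix a module $T$ and assume that
\begin{equation}\label{H}
H^j(P,N)=0\quad\mbox{for all $j\geq i$ and all }N\in\Sum T.
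\end{equation}
Here is the reflection principle. Its proof places many counterexamples in separate summands of a direct sum, a device that goes back to Eklof and Fuchs \cite{EF}.

\begin{prop}\label{reflect}
Every closed set $A$ with $|A|<\aleph_\omega$ lies in a closed set $Q$ with $|Q|<\aleph_\omega$ such that the restriction $H^i(P_Q,N)\to H^i(P_A,N)$ is zero for all $N\in\Sum T$.
\end{prop}

\proof Put $\mu=|A|+\aleph_0$, and take $\Lambda<\aleph_\omega$ and $\F=\{f^\alpha\mid\alpha<\Lambda\}$ from Proposition \ref{nosystem}. Suppose that no closed set $Q\supseteq A$ of size $<\Lambda$ has the required property. We construct an $\ell$-system for $P_A$ on $\F$, which is a contradiction.

We build a continuous chain $(Q_\gamma)_{\gamma<\Lambda}$ of closed sets of size $<\Lambda$, starting with $Q_0=A$, and we put $W^\gamma=X_{i+1}\setminus Q_\gamma$. Stage $\gamma$ of the recursion consists of Steps 1--4.\\[0.2cm]
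\emph{Step 1. A new cocycle.} By assumption there are $N_\gamma\in\Sum T$ and an $i$-cocycle on $P_{Q_\gamma}$ with values in $N_\gamma$ whose restriction to $P_A$ is not a coboundary. Extend it by zero to $u_\gamma:P_i\to N_\gamma$. Lemma \ref{lift}, applied to $u_\gamma d$ and $W^\gamma$, gives a cycle $\iota_\gamma\in V(P,C^\ell(W^\gamma,N_\gamma))$ with $\varepsilon\iota_\gamma=u_\gamma d$. It vanishes on $P_A$.

For $\beta\leq\eta\leq\gamma$, write $B_\beta^\eta=C^\ell(W^\eta,N_\beta)$. Let $\F_\gamma$ consist of those $f^\alpha$ with $\alpha<\gamma$ whose values are all $\leq\gamma$. In Steps 2 and 3 we treat, by induction on their length, the strings in $\F_\gamma$ that were not treated at an earlier stage.\\[0.2cm]
\emph{Step 2. Homotopies for all $\beta$ at once.} For such a string $t=(f_0,\dots,f_p)$, put
$$B(t)=\bigoplus_{\beta\in\dom t}B_\beta^\beta/B_\beta^{t(\beta)}.$$
This is a bounded complex with terms in $\Sum T$, so $V(P,B(t))$ is exact by (\ref{H}). If $t'$ is a subsequence of $t$, there is a natural projection $B(t')\to B(t)$.

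For a single family $f$, the sets $W^\beta\setminus W^{f(\beta)}$ are pairwise disjoint. Hence, for $x\in X$, only finitely many of them contain an element $y\preceq x$. For all other $\beta$ we have $\iota_\beta(x)\in B_\beta^{f(\beta)}$. The $\iota_\beta$ are therefore the components of one cycle $\iota(f)$ in $V(P,B(f))$. Choose $s(t)\in V(P,B(t))$ of degree $i-p$ such that
$$Ds(f)=\iota(f),\qquad Ds(t)=s(bt)\quad(p\geq1),$$
where the terms of $s(bt)$ are projected to $B(t)$. This is possible since $s(bt)$ is a cycle by induction.

Let $E(t)$ be the set of those $\beta$ for which the $\beta$-component of $s(t')|_{P_A}$ is nonzero for some subsequence $t'$ of $t$, including $t$ itself. Since $|A|\leq\mu$, we have $|E(t)|\leq\mu$.\\[0.2cm]
\emph{Step 3. Homotopies for each $\beta$ separately.} Let $\beta\in\dom t$. The simplices give a degreewise splitting of $B_\beta^\beta\to B_\beta^\beta/B_\beta^{t(\beta)}$. Use it to lift the $\beta$-component of $s(t)$ to $s_\beta(t)\in V(P,B_\beta^\beta)$, and put
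$$r_\beta(f)=\iota_\beta-Ds_\beta(f),\qquad r_\beta(t)=s_\beta(bt)-Ds_\beta(t)\quad(p\geq1).$$
Then $r_\beta(t)$ lies in $V(P,B_\beta^{t(\beta)})$, and $Dr_\beta(t)=-r_\beta(bt)$. This complex is exact by (\ref{H}), so we can choose in it an element $w_\beta(t)$ of degree $i-p$ with
\begin{equation}\label{w}
Dw_\beta(t)=r_\beta(t)+w_\beta(bt).
\end{equation}
Indeed, by induction the right side belongs to the complex and is a cycle.\\[0.2cm]
\emph{Step 4. The set $Q_{\gamma+1}$.} Each $w_\beta(t)|_{P_A}$ is supported on a subset of $W^{t(\beta)}$ of size at most $\mu$. Fewer than $\Lambda$ pairs $(\beta,t)$ have been treated. Let $Q_{\gamma+1}$ be a closed set of size $<\Lambda$ containing $Q_\gamma$ and all these subsets.\\[0.2cm]
This completes the recursion, and every string in $\F$ is treated at some stage. Put $U=\bigcup_\gamma Q_\gamma$. By continuity, each $x\in U\setminus A$ lies in $Q_{\gamma+1}\setminus Q_\gamma$ for a unique $\gamma=\tau(x)$. If $x\in W^\eta$, then $\tau(x)\geq\eta$. By Step 4, $w_\beta(t)|_{P_A}$ is supported on $U\cap W^{t(\beta)}$. Applying $\tau$ to its vertices, we get an element
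$$\varphi_\beta(t)\in V(P_A,C^\ell(\Lambda,N_\beta))$$
that satisfies (S1). If $\beta\notin E(t)$, then $r_\beta(t)$ vanishes on $P_A$, so (\ref{w}) gives (S2).

Finally, $D(w_\beta(f)+s_\beta(f))=\iota_\beta$. Hence $\varepsilon(w_\beta(f)+s_\beta(f))$ and the class of $u_\beta$ have the same image under $D$. The complex $V(P,N_\beta)$ is exact and starts in degree $i$, so these two elements are equal. For $\beta\notin E(f)$, restriction to $P_A$ shows that $\varepsilon\varphi_\beta(f)$ is the class of $u_\beta|_{P_A}$, which is nonzero. This is (S3).\cqfd

To pass from sets of size $<\aleph_\omega$ to finite sets, we adapt the proof of \cite[Proposition 2.4]{ZD}. It rests on the following two facts.

\begin{lem}\label{ZDlem}
Let $m\geq1$, let $\Omega$ be a well-ordered set of cardinality $\aleph_{m-1}$, and let $L$ be the set of its $m$-element subsets, viewed also as increasing tuples.
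\begin{enumerate}
\item {\rm\cite[Lemma 2.2]{ZD}} For $v\in L$ there are finite sets $U_v\subseteq\Omega\setminus v$ and alternating simplicial cocycles $c_v:(\Omega\setminus U_v)^m\to\Z$ with $c_v(v)=1$, such that for each $m$-tuple $s$ only finitely many of the $c_v(s)$ are defined and nonzero.
\item {\rm\cite{Ku}} If $F$ assigns a finite subset of $\Omega$ to each $(m-1)$-element subset, then there is $v\in L$ with $a\notin F(v\setminus\{a\})$ for all $a\in v$.
\end{enumerate}
\end{lem}

\begin{prop}\label{finite}
Every finite closed set $A$ lies in a finite closed set $A'$ such that the restriction $H^i(P_{A'},T)\to H^i(P_A,T)$ is zero.
\end{prop}

\proof Hypothesis (\ref{H}) persists when $i$ is increased, and the set $Q$ in Proposition \ref{reflect} may always be enlarged. So there are closed sets $A=Q_0\subseteq Q_1\subseteq\cdots\subseteq Q_{\ell+2}=Q$ of size $<\aleph_\omega$ such that
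\begin{equation}\label{null}
H^j(P_{Q_{k+1}},N)\longrightarrow H^j(P_{Q_k},N)\quad\mbox{is zero}\qquad(i\leq j\leq i+\ell+1)
\end{equation}
for all $N\in\Sum T$. The same then holds for products of such modules.

Choose $m>\ell$ and a set $\Omega\supseteq Q\cap X_{i+1}$ of cardinality $\aleph_{m-1}$, and take $L$, $U_v$, and $c_v$ from Lemma \ref{ZDlem}. For $q\geq0$, let $K^q$ be the module of families $(k_v)_{v\in L}$ of alternating functions $k_v:(\Omega\setminus U_v)^q\to T$ such that, for each $q$-tuple $s$, only finitely many $k_v(s)$ are defined and nonzero. It is a product of modules in $\Sum T$, one for each $q$-element subset of $\Omega$. The simplicial coboundary defines $\delta:K^q\to K^{q+1}$.

Suppose that there is no $A'$. Then for each $v\in L$ there is a map $u_v:P_i\to T$ such that $u_vd$ vanishes on $(A\cup U_v)\cap X_{i+1}$, while $u_v|_{P_A}$ is not a coboundary. Define $\Phi:P_i\to K^m$ by $\Phi(x)_v=c_v\cdot u_v(x)$.

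Apply Lemma \ref{lift} to the cocycle $u_vd$ on $P_Q$, with $W=(Q\cap X_{i+1})\setminus U_v$. This gives maps $\iota_{v,p}$. For a simplex $\sigma=(a_0,\dots,a_p)$ in $\Omega\setminus U_v$ with $p\leq\ell$, put $\gamma_v(\sigma)=c_v(a_0,\dots,a_p,-)$. Since $c_v$ is a cocycle,
$$\delta\gamma_v(a_0)=c_v,\qquad\delta\gamma_v(\sigma)=(-1)^p\gamma_v(\partial\sigma)\quad(p\geq1).$$
For $0\leq p\leq\ell$, define $\theta_p:(P_Q)_{i+1+p}\to K^{m-1-p}$ by $\theta_p(x)_v=(\gamma_v\otimes1)\iota_{v,p}(x)$. The finiteness condition in the definition of $K^{m-1-p}$ holds because, for a basis element $x$, all the $\iota_{v,p}(x)$ use only the finitely many vertices $y\preceq x$. We have
$$\delta\theta_0=\Phi d,\qquad\delta\theta_p=\theta_{p-1}d\quad(1\leq p\leq\ell),\qquad\theta_\ell d=0.$$

Put $h_{\ell+1}=0$. For $p=\ell,\dots,0$ in turn, these identities show that $\theta_p-\delta h_{p+1}$ is a cocycle on $P_{Q_{p+2}}$. By (\ref{null}) it equals $h_pd$ on $P_{Q_{p+1}}$, for some $h_p:(P_{Q_{p+1}})_{i+p}\to K^{m-1-p}$. Applying $\delta$ to the last of these equations, we find that $\Phi-\delta h_0$ is a cocycle on $P_{Q_1}$.

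For an $(m-1)$-element set $s\subseteq\Omega$, let $F(s)$ be the union of the finitely many $v\in L$ such that $h_0(x)_v(s)$ is defined and nonzero for some $x\in A\cap X_i$. Take $v$ as in Lemma \ref{ZDlem}(2). Then $h_0(x)_v$ vanishes on every face of $v$, so $(\delta h_0(x))_v(v)=0$ for all $x\in A\cap X_i$. As $c_v(v)=1$, the map
$$x\longmapsto(\Phi(x)-\delta h_0(x))_v(v)$$
is a cocycle on $P_{Q_1}$, with values in $T$, that agrees with $u_v$ on $P_A$. By (\ref{null}), $u_v|_{P_A}$ is a coboundary. This contradicts the choice of $u_v$.\cqfd

\section{Gorenstein projective and Gorenstein flat modules over regular corners}

In this section we prove the results announced in the introduction. We first show how large the class of regular corners is. The matrix ring in part (1) below is a variant of a construction of Auslander \cite{Au}; compare \cite{KL}. Recall that the pure global dimension of a ring is the supremum of the pure-projective dimensions of its modules.

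\begin{prop}\label{corners}
The following rings are regular corners:
\begin{enumerate}
\item every ring $R$ with a nilpotent ideal $J$ such that $R/J$ has finite global dimension;
\item every ring of finite pure global dimension;
\item every trivial extension $R\ltimes M$ of a regular corner $R$ by a bimodule $M$.
\end{enumerate}
\end{prop}

\proof 1. Let $J^n=0$, let $S=R/J$ have global dimension $g$, and put $J^c=R$ for $c\leq0$. Let $\Gamma$ be the ring of $n\times n$ matrices whose $(a,b)$ entry lies in $J^{b-a}/J^b$, with diagonal idempotents $e_1,\dots,e_n$. Then $e_n\Gamma e_n=R$. Reduction modulo $J$ maps $\Gamma$ onto the ring of lower triangular matrices over $S$, with nilpotent kernel.

For an $S$-module $Y$, let $\Delta_c(Y)$ be the $\Gamma$-module of columns with entries from $Y$ in the rows $a\geq c$ and zeros elsewhere. The functor $\Delta_c$ is exact and preserves direct sums, so $\pd\Delta_c(Y)\leq\pd\Delta_c(S)+g$. For $0\leq c\leq b$, the columns with $a$-th entry in $J^{b-\min(a,c)}/J^b$ form a submodule $M_c$ of $\Gamma e_b$. We have
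$$M_0=0,\qquad M_b=\Gamma e_b,\qquad M_c/M_{c-1}\cong\Delta_c(J^{b-c}/J^{b-c+1}).$$
In particular $\Delta_b(S)\cong\Gamma e_b/M_{b-1}$. Induction on $b$ now gives $\pd\Delta_b(Y)\leq b(g+1)-1$ for all $Y$. Every $\Gamma$-module has a finite filtration with factors $\Delta_c(Y)/\Delta_{c+1}(Y)$, where $\Delta_{n+1}=0$. So $\Gamma$ has global dimension at most $n(g+1)$.\\[0.2cm]
2. Let $R$ have pure global dimension $n$. Let $\Gamma_0=\bigoplus\Hom_R(K,K')$, where $K$ and $K'$ run through a set of representatives of the finitely presented modules, and maps are composed from left to right. This is a ring without identity, with orthogonal idempotents $e_K$, and $e_R\Gamma_0e_R\cong R$. The $\Gamma_0$-modules $F$ with $\Gamma_0F=F$ are the contravariant additive functors on finitely presented modules. Each of them fits in an exact sequence
$$0\to\Hom(-,M_2)\to\Hom(-,M_1)\to\Hom(-,M_0)\to F\to0,$$
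where $M_0$ and $M_1$ are direct sums of finitely presented modules. A pure-projective resolution of $M_2$ gives a projective resolution of $\Hom(-,M_2)$. Thus $\pd F\leq n+2$.

Let $\Gamma=\Z\oplus\Gamma_0$ be obtained by adjoining an identity. The modules $\Gamma_0e_K=\Gamma e_K$ are projective over $\Gamma$, so the same bound holds over $\Gamma$. Also $\Gamma_0=\bigoplus_K\Gamma e_K$ is projective, so $\pd_\Gamma\Z\leq1$. For any $\Gamma$-module $Y$ we get $\pd\Gamma_0Y\leq n+2$ and $\pd Y/\Gamma_0Y\leq2$. Hence $\Gamma$ has finite global dimension, and $e_R\Gamma e_R\cong R$.\\[0.2cm]
3. Let $R=e\Gamma e$ with $\Gamma$ of finite global dimension. Then $R\ltimes M$ is a corner of $\Gamma\ltimes(\Gamma e\otimes_RM\otimes_Re\Gamma)$, to which (1) applies.\cqfd

Passing to a corner changes the coefficient module. This is why Section 3 was written for an arbitrary $T$.

\begin{thm}\label{ExtTor}
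Let $R$ be a regular corner, $P$ a complex of projective $R$-modules, $T$ an $R$-module, and $i$ an integer. If $H^j(P,N)=0$ for all $j\geq i$ and all $N\in\Sum T$, then
$$H_i(\Hom_\Z(T,G)\otimes_RP)=0$$
for every divisible abelian group $G$.
\end{thm}

\proof Write $(-)^*=\Hom_\Z(-,G)$. Let $R=e\Gamma e$ with $\Gamma$ of finite global dimension, and put $P'=\Gamma e\otimes_RP$ and $T'=\Gamma e\otimes_RT$. Then $P'$ is a complex of projective $\Gamma$-modules and $eT'=T$. So, for every set $Y$,
$$\Hom_\Gamma(P',T'^{(Y)})\cong\Hom_R(P,T^{(Y)}),\qquad T'^*\otimes_\Gamma P'\cong T^*\otimes_RP.$$
We may therefore assume that $R=\Gamma$. By Lemma \ref{CE} we may also assume that $P$ has finite height.

For a finite closed set $A$ there is a natural isomorphism $T^*\otimes P_A\cong\Hom(P_A,T)^*$. Since $G$ is divisible, it follows that
$$H_i(T^*\otimes P)\cong\varinjlim_AH^i(P_A,T)^*,$$
where $A$ runs through the finite closed sets. This direct limit is zero by Proposition \ref{finite}.\cqfd

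Every injective right module $I$ is a direct summand of $\Hom_\Z(R,G)$, where $G$ is a divisible group containing $I$. For $T=R$, the theorem thus gives $H_i(I\otimes_RP)=0$ for all such $I$.

\begin{thm}\label{main}
Over a regular corner, a module is Gorenstein projective if, and only if, it is PGF. Every Gorenstein projective module is Gorenstein flat, and every strongly Gorenstein projective module is strongly Gorenstein flat.
\end{thm}

\proof Let $P$ be an exact complex of projective modules with $\Hom(P,Q)$ exact for all projective $Q$. By Theorem \ref{ExtTor}, applied in every degree, $I\otimes P$ is exact for all injective right modules $I$. So the cycles of $P$ are PGF, and hence Gorenstein flat. As the same complex $P$ is used, the statement on strongly Gorenstein projective modules follows too. Conversely, PGF modules are Gorenstein projective over every ring \cite[Theorem 4.4]{SS}.\cqfd

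Part (4) of the next corollary answers, for regular corners, the question left open in \cite[Section 3]{BM}.

\begin{cor}\label{conseq}
Let $R$ be a regular corner.
\begin{enumerate}
\item The Gorenstein projective modules form the left class of a complete hereditary cotorsion pair. In particular, every module has a special Gorenstein projective precover.
\item The Gorenstein flat dimension of a module is at most its Gorenstein projective dimension.
\item A flat Gorenstein projective module is projective.
\item A finitely presented module is Gorenstein projective if, and only if, it is Gorenstein flat.
\end{enumerate}
\end{cor}

\proof 1. This holds for the PGF modules over every ring \cite[Theorem 4.9]{SS}.\\[0.2cm]
2. A Gorenstein projective resolution is a Gorenstein flat resolution.\\[0.2cm]
3. Such a module $M$ embeds in a projective module with a PGF cokernel $M'$. Since $M$ is flat, $\Ext^1(M',M)=0$ by \cite[Theorem 4.4]{SS}.\\[0.2cm]
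4. One implication is in Theorem \ref{main}. Let $M$ be finitely presented and Gorenstein flat. By \cite[Theorem 4.11]{SS}, there is an exact sequence $0\to K\to L\to M\to0$, with $L$ a PGF module, such that every map from $K$ to a cotorsion module extends to $L$. Extend in this way a pure embedding of $K$ into a pure-injective module $C$. The induced map $M\to C/K$ lifts to $C$ by purity. Subtracting the lift from the extension gives a retraction $L\to K$. So $M$ is a summand of $L$, and is Gorenstein projective.\cqfd

\begin{cor}\label{silp}
Let $R$ be a regular corner. Every injective right $R$-module has flat dimension at most $\silp R$. If $R\cong R^{\rm op}$, then $\silp R=\spli R$.
\end{cor}

\proof Suppose that $n=\silp R$ is finite. Apply Theorem \ref{ExtTor} to a projective resolution of a module $M$, with $T=R$ and $i=n+1$. We get $\Tor_{n+1}(I,M)=0$ for all injective right modules $I$, which is the first assertion.

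Let $R\cong R^{\rm op}$. Then $\silp R\leq\spli R$ by \cite{DE}, so we may again assume that $n$ is finite. Injective left modules now have flat dimension at most $n$. The finitistic projective dimension of $R$ is at most $n$, so flat modules have projective dimension at most $n$ \cite[Proposition 6]{Je}. Hence $\spli R\leq2n$. The two invariants agree when both are finite \cite[1.6]{GG}.\cqfd

We close with examples that show the scope and the limits of Theorem \ref{main}.

\begin{exmps}\mbox{}
\begin{enumerate}
\item Let $k$ be a field and $\kappa$ an infinite cardinal, and put $R=(k\ltimes k^{(\kappa)})[t]/(t^2)$. Then $R$ is a regular corner which is not coherent, and the ideal $(t)$ is strongly Gorenstein projective but not projective.
\item If $R$ is a ring of cardinality $<\aleph_\omega$, then $R\ltimes M$ is a regular corner for bimodules $M$ of any cardinality.
\item In Proposition \ref{corners}(1), it is not enough to assume that $R/J$ is a Noetherian domain.
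\end{enumerate}
\end{exmps}

\proof 1. The ring is local, and the cube of its maximal ideal is zero. This ideal is the annihilator of an element and needs $\kappa$ generators. The complex $\cdots\to R\stackrel{t}{\to}R\stackrel{t}{\to}R\to\cdots$ is exact and stays exact under $\Hom(-,Q)$ for free $Q$. The nonzero ideal $(t)$ is killed by $t$, so it is not free and hence not projective.\\[0.2cm]
2. A ring of cardinality at most $\aleph_m$ has pure global dimension at most $m+1$ \cite[Theorem 7.47]{JL}. Apply Proposition \ref{corners}(2) and (3).\\[0.2cm]
3. By \cite[Theorem D]{ZD}, there is a simple Noetherian domain $A$ such that $A[u,v]/(u,v)^2$ has a Gorenstein projective module that is not Gorenstein flat. By Theorem \ref{main}, this ring is not a regular corner.\cqfd

\end{document}
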